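\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\begin{document}

\title[Point masses in a Burgers fluid]{The inviscid limit for point masses\\ in a viscous Burgers fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the zero-viscosity limit of the V\'azquez--Zuazua model, in which finitely many point masses are carried by a viscous Burgers fluid. For positive viscosity $\eps$ the masses never collide. In the limit they do, and they stick. The limit solves
$$
\rho_t+(\rho u)_x=0,\qquad \bigl((1+\rho)u\bigr)_t+\bigl((\tfrac12+\rho)u^2\bigr)_x=0,
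$$
where $\rho$ is the mass distribution of the particles. We prove that this system has exactly one entropy solution for every compactly supported datum made of a finite measure and a bounded velocity. The solution is characterized by a variational inequality which contains both the Hopf--Lax formula and the projection formula for sticky particles. The viscous solutions converge to it in $L^1$, through all collisions, at the rate $\eps^{1/2}$ up to a logarithm. The estimate requires no bound on the total variation, and its constant depends neither on the number of particles nor on their individual masses. The smallest initial distance between particles enters through its logarithm, and we show that it cannot be left out.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Point masses in a Burgers fluid}
V\'azquez and Zuazua \cite{VZ03,VZ06} proposed the following one-dimensional model of fluid--solid interaction. The fluid has velocity $u$, and the $N$ particles have positions $h_1<\dots<h_N$ and masses $m_i>0$:
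\begin{equation}\label{VZ}
\begin{cases}
u_t+(u^2/2)_x=\eps u_{xx}, & x\ne h_1(t),\dots,h_N(t),\\
h_i'(t)=u(t,h_i(t)), & 1\le i\le N,\\
m_ih_i''(t)=\eps\,[u_x](t,h_i(t)), & 1\le i\le N.
\end{cases}
\end{equation}
Here $[\,\cdot\,]$ is the right trace minus the left trace. They proved that solutions are global and that particles never collide in finite time. Their behaviour for large times is studied in the same papers and in \cite{Hi}.

We ask what happens to \eqref{VZ} as $\eps\to0$. Three difficulties arise. The force on a particle is created in a boundary layer whose position is itself unknown. The gaps between particles may close in the limit, so one cannot work in a fixed reference domain. Finally, \eqref{VZ} does not generate an $L^1$ contraction in any evident sense, because two solutions carry their particles at different places.

The existing inviscid theory concerns another coupling. In the model of Lagouti\`ere, Seguin and Takahashi \cite{LST}, the particle slips through the fluid against a finite drag. For one particle, that model is well posed in $BV$ \cite{ALST}. Convergent schemes are given in \cite{ALS} and, for several particles, in \cite{To}. For the kinetic Burgers--Vlasov model, again with finite drag, Cao and Wang \cite{CW} obtain an inviscid limit along subsequences. To our knowledge, the inviscid limit of \eqref{VZ} has not been treated, even for $N=1$.

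\subsection{The limit system}
With $\rho=\sum_i m_i\delta_{h_i}$, system \eqref{VZ} is the viscous version of
\begin{equation}\label{S}
\rho_t+(\rho u)_x=0,\qquad
\bigl((1+\rho)u\bigr)_t+\bigl((\tfrac12+\rho)u^2\bigr)_x=0,
\end{equation}
with $\eps u_{xx}$ added to the second equation. We study \eqref{S} for general finite measures $\rho$. Systems of this kind, in which two phases share one velocity, appear as hydrodynamic limits of spray models; see \cite{Go,GLM}.

System \eqref{S} is only weakly hyperbolic. It couples the Burgers equation to pressureless gas dynamics. Each of the two has a complete theory, due to Hopf and Lax \cite{Ho,La} for the first, and developed in \cite{ERS,BG,BJ99,HW,NS} for the second. In the coupled system a shock collects particles and thereby acquires inertia. Its speed is then given neither by the Rankine--Hugoniot relation nor by the motion of a center of mass.

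\subsection{A variational formulation and uniqueness}
Label fluid and particles together by one variable $\xi$. Let $y_0(\xi)$ and $v_0(\xi)$ be the initial position and velocity of the label $\xi$, and let $\theta(\xi)\in[0,1]$ be its fluid fraction. We show that the position $X(t,\xi)$ obeys
\begin{equation}\label{VI}
(1-\theta)\,X_t+\theta\,\frac{X-y_0}{t}+\partial I_{\mathcal K}(X)\ni v_0,
\end{equation}
where $\partial I_{\mathcal K}$ is the normal cone to the set $\mathcal K$ of nondecreasing functions. Thus particles contribute their present velocity, while the fluid contributes its mean velocity since time zero. For $\theta\equiv1$, \eqref{VI} is the Hopf--Lax formula. For $\theta\equiv0$ it is the description of sticky particles by Natile and Savar\'e \cite{NS}; see also \cite{Br,BGSW}.

We prove that \eqref{VI} is equivalent to the weak formulation of \eqref{S}, supplemented by Ole\u{\i}nik's inequality and by the requirement that initial point masses do not split. Uniqueness then follows from the monotonicity of \eqref{VI}.

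\subsection{Centered rarefactions and convergence results}
The functions $k_y(t,x)=(x-y)/t$ have no acceleration and no curvature. They therefore solve the viscous momentum equation whatever the particles are, and $u$ can be compared with them through a Kato inequality. Such comparisons with a small family of explicit solutions, replacing Kruzhkov's constants \cite{Kr}, are familiar from the theory of discontinuous fluxes \cite{AP,AKR}. Here they bound the multiplier in \eqref{VI} from below. The equation for the Jacobian of the flow bounds it from above.

The outcome is Theorem \ref{th:rate}. Let $d$ be the smallest initial distance between particles, capped at $1$. For bounded, compactly supported data,
\begin{equation}\label{rate}
\|u^\eps-u\|_{L^1((0,T)\times\R)}+\sup_{t\le T}\sum_{i=1}^N m_i|h_i^\eps(t)-h_i(t)|
\le C\sqrt{\eps\Bigl(1+\log\frac1\eps+\log\frac1d\Bigr)},
\end{equation}
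with $C$ independent of $N$. The exponent $1/2$ is that of Kuznetsov's estimate \cite{Ku} for a scalar law. We also let $N\to\infty$ together with $\eps\to0$ (Theorem \ref{th:exist}). The term $\log(1/d)$ cannot be dropped. We do not know whether $\log(1/\eps)$ can. The argument relies on the flux being $u^2/2$, and we make no claim for other fluxes.

\subsection{Outline of the paper}
Section \ref{s2} introduces the labels and recalls two known results. In Section \ref{s3} we give two definitions of solution for \eqref{S}, prove uniqueness, and show that the definitions agree. Section \ref{s4} contains examples. The estimates for \eqref{VZ} are derived in Section \ref{s5}. They are used in Section \ref{s6} to prove existence and convergence.

\section{Preliminaries}\label{s2}

An \emph{initial datum} is a pair $(\rho_0,u_0)$. Here $\rho_0\ge0$ is a measure of total mass $\bar m<\infty$ supported in $[-R,R]$, and $u_0$ is a Borel function with $|u_0|\le1$ that vanishes outside $[-R,R]$. The bound $1$ is a normalization, obtained by rescaling $t$, $u$ and $\eps$. We write $\mu_0=dx+\rho_0$, and likewise $\mu=dx+\rho$.

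The datum is \emph{discrete} if $\rho_0=\sum_{i=1}^Nm_i\delta_{a_i}$ with $a_1<\dots<a_N$. In that case $u_0(a_i)$ is the initial velocity of the $i$-th particle. It need not be related to the velocity of the surrounding fluid. We put $a_0=-\infty$, $a_{N+1}=+\infty$ and $d=\min\{1,\min_i(a_{i+1}-a_i)\}$.

Let $M_0(y)=\rho_0((-\infty,y])$ and $U_0(y)=\int_{(-\infty,y]}u_0\,d\mu_0$. For a \emph{label} $\xi\in\R$ set
\begin{gather*}
y_0(\xi)=\min\{y:\ y+M_0(y)\ge\xi\},\qquad m_0(\xi)=\xi-y_0(\xi),\qquad \theta=y_0',\\
v_0=u_0\circ y_0,\qquad P_0(\xi)=\int_{-\infty}^\xi v_0,\qquad
F(t,x,\xi)=P_0(\xi)+\frac{(x-y_0(\xi))^2}{2t}.
\end{gather*}
Both $y_0$ and $m_0$ are nondecreasing. The map $y_0$ sends $\theta\,d\xi$ to Lebesgue measure and $(1-\theta)\,d\xi$ to $\rho_0$. The pairs $(y_0(\xi),m_0(\xi))$ are exactly the pairs $(y,m)$ with $M_0(y-)\le m\le M_0(y)$. An atom of $\rho_0$ at $y$ occupies an interval of labels. On this interval $\theta=0$, and $P_0$ interpolates affinely between $U_0(y-)$ and $U_0(y)$.

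\begin{defi}
A \emph{motion} is a function $X(t,\xi)$, $t\ge0$, which is nondecreasing in $\xi$, Lipschitz in $t$ uniformly in $\xi$, and satisfies $X(0,\cdot)=y_0$. It is \emph{localized} if, on each bounded time interval, $X=y_0$ for large $|\xi|$. To a motion we attach
\begin{gather*}
Z=\frac{X-y_0}{t},\qquad b=(1-\theta)X_t+\theta Z-v_0,\\
\Xi(t,x)=\sup\{\xi:X(t,\xi)\le x\},\qquad Y=y_0\circ\Xi,\qquad M=m_0\circ\Xi .
\end{gather*}
\end{defi}

The Stieltjes measure $dX$ of $X(t,\cdot)$ is the image of $dx$ under $\Xi(t,\cdot)$. The function $M(t,\cdot)$ is the distribution function of $X(t)_\#((1-\theta)d\xi)$. For a.e.\ $t$, the velocity $X_t$ is a function of $X$ off a null set of labels, because a nonnegative difference $X(\cdot,\xi')-X(\cdot,\xi)$ has zero derivative where it vanishes.

The signed measure $(\one_{\{y_0\le x\}}-\one_{\{X\le x\}})\theta\,d\xi$ is sent by $y_0$ to the oriented Lebesgue measure between $Y(t,x)$ and $x$. Hence Fubini's theorem gives, for a localized motion and a locally bounded $g$,
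\begin{align}
\int g\,(x-Y)\,dx&=\int\theta\int_{y_0}^Xg(x)\,dx\,d\xi,\label{F1}\\
\int g\,\frac{(x-Y)^2}{2}\,dx&=\int\theta\int_{y_0}^X(x-y_0)g(x)\,dx\,d\xi.\label{F2}
\end{align}
Taking $g=\one_{(-\infty,x]}$ in \eqref{F1}, we find for $X(t,\xi-)\le x\le X(t,\xi+)$ that
\begin{equation}\label{F3}
\int_{-\infty}^x\frac{x'-Y(t,x')}{t}\,dx'=\int_{-\infty}^\xi\theta Z\,d\xi'+\frac{(x-y_0(\xi))^2}{2t}.
\end{equation}
For two motions with the same $y_0$,
\begin{equation}\label{F4}
|Y-\bar Y|(t,x)=\int\bigl|\one_{\{X\le x\}}-\one_{\{\bar X\le x\}}\bigr|\,\theta\,d\xi,
\end{equation}
and the same holds for $|M-\bar M|$ with $1-\theta$ in place of $\theta$.

We shall use two known results. The first concerns one-sided Lipschitz fields; see \cite{Fi,PR,BJ98}.

\begin{theo}\label{th:Fil}
Let $u$ be bounded and measurable, with $x\mapsto x-tu(t,x)$ nondecreasing for a.e.\ $t>0$. Then the inclusion $\gamma'\in[u(t,\gamma+),u(t,\gamma-)]$ has a unique forward flow $\Phi_{s,t}$, $0<s\le t$. Each $\Phi_{s,t}$ is nondecreasing, onto and $(t/s)$-Lipschitz. The flow is the locally uniform limit of the flows of the mollifications of $u$ in $x$.
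\end{theo}

The second is the well-posedness of \eqref{VZ}. The scaling $(t,x)\mapsto(t/\eps,x/\eps)$ reduces it to the case $\eps=1$ of \cite{VZ03,VZ06}.

\begin{theo}\label{th:VZ}
For a discrete datum and $\eps>0$, system \eqref{VZ} has a unique global solution with $u\in C([0,\infty);L^2)\cap L^2_{\rm loc}([0,\infty);H^1)$ and $h_i\in C^1([0,\infty))$. It satisfies $h_1<\dots<h_N$ at all times. On compact time intervals in $(0,\infty)$ the solution is strong: $h_i\in H^2$, $u$ is continuous with values in $H^1$, and $u_t,u_{xx}$ are square integrable in each fluid region.
\end{theo}

\section{The inviscid problem}\label{s3}

\subsection{Definitions of entropy and variational solutions}
Let $\rho(t)$ be a weakly continuous family of compactly supported nonnegative measures solving $\rho_t+(\rho u)_x=0$, with $|u|\le B$. Let $M(t,\cdot)$ be the distribution function of $\rho(t)$, and let
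$$
h(t,m)=\min\{x:M(t,x)\ge m\},\qquad 0<m\le\bar m,
$$
be its quantile function. Since $|M_t|\le BM_x$, the function $h$ is $B$-Lipschitz in $t$. Since $u\rho=-M_t=h_\#(h_t\,dm)$, we have $h_t=u(t,h)$ a.e.

\begin{defi}\label{def:E}
Let $\rho(t)\ge0$ be weakly continuous in $t$ and let $u$ be a bounded Borel function, both compactly supported in $x$ on bounded time intervals. The pair $(\rho,u)$ is an \emph{entropy solution} of \eqref{S} if:

(i) \eqref{S} holds in the sense of distributions, with initial values $\rho_0$ for $\rho$ and $u_0\mu_0$ for $u\mu$;

(ii) for a.e.\ $t>0$, the function $x-tu(t,x)$ coincides $\mu(t)$-a.e.\ with a nondecreasing function of $x$;

(iii) $h(t,\cdot)$ is constant on every interval on which $h(0,\cdot)$ is constant.
\end{defi}

Condition (ii) is Ole\u{\i}nik's inequality. Condition (iii) forbids an initial point mass to break up. It plays the role of the initial energy condition of \cite{HW}, and it is void when $\rho_0$ has no atoms.

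\begin{defi}\label{def:V}
A localized motion $X$ is a \emph{variational solution} if, for a.e.\ $t>0$, the function $q(t,\xi)=-\int_{-\infty}^\xi b(t,\xi')\,d\xi'$ satisfies
\begin{equation}\label{compl}
q\ge0,\qquad \int q\,dX=0 .
\end{equation}
\end{defi}

For large $|\xi|$ the function $q$ is constant and $dX=d\xi$, so $q$ has compact support in $\xi$. Therefore
\begin{equation}\label{parts}
\int b\,W\,d\xi=\int q\,dW\ge0\qquad\text{for every nondecreasing }W,
\end{equation}
with equality for $W=X$. This is the meaning of \eqref{VI}.

\subsection{Comparison and uniqueness}
The next lemma allows for errors, so that it will also apply to viscous solutions. For $\eta>0$ let $\varphi_\eta(s)=\max\{-1,\min\{s/\eta,1\}\}$.

\begin{lem}\label{lem:comp}
Let $\bar X$ be a variational solution and let $X$ be a motion with the same $y_0$. Fix a time at which \eqref{compl} holds for $\bar X$, and an interval $I=[\alpha,\beta]$ at whose ends $\bar q$ vanishes. Suppose that, on $I$,
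$$
(1-\theta)X_t+\theta Z-\bar v_0+q_\xi=r,\qquad q\ge-\lambda,
$$
with $q$ Lipschitz, $r$ integrable and $\lambda\ge0$. Then
\begin{multline*}
\int_I\bigl[(1-\theta)(X_t-\bar X_t)+\theta(Z-\bar Z)\bigr]\varphi_\eta(X-\bar X)\,d\xi\\
\le\|r\|_{L^1(I)}+|q(\alpha)|+|q(\beta)|+\frac1\eta\Bigl(\int_Iq^+dX+\lambda\int_Id\bar X\Bigr).
\end{multline*}
\end{lem}

\begin{proof}
The bracket equals $r-(q-\bar q)_\xi$. Put $\psi=\varphi_\eta(X-\bar X)$. As $X$ and $\bar X$ are nondecreasing, $-d\bar X/\eta\le d\psi\le dX/\eta$. Integration by parts produces the two boundary terms and
$$
\int_I(q-\bar q)\,d\psi\le\frac1\eta\int_I(q-\bar q)^+dX+\frac1\eta\int_I(\bar q-q)^+d\bar X .
$$
Now $(q-\bar q)^+\le q^+$, $(\bar q-q)^+\le\bar q+\lambda$, and $\int\bar q\,d\bar X=0$.
\end{proof}

\begin{theo}\label{th:uniq}
Let $X$ and $\bar X$ be variational solutions with data $(\rho_0,u_0)$ and $(\rho_0,\bar u_0)$. Then for all $t>0$,
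\begin{equation}\label{contr}
\int(1-\theta)|X-\bar X|(t)\,d\xi+\int_0^t\!\!\int\theta\,|Z-\bar Z|\,d\xi\,ds\le t\,\|u_0-\bar u_0\|_{L^1(\mu_0)} .
\end{equation}
In particular, each datum has at most one variational solution.
\end{theo}

\begin{proof}
Apply Lemma \ref{lem:comp} on a large interval, with $q$ the multiplier of $X$, $r=v_0-\bar v_0$ and $\lambda=0$. Integrate in time and let $\eta\to0$.
\end{proof}

\subsection{Equivalence of the two definitions}
We first record an inequality along straight lines which requires no entropy condition. Inequalities of this type underlie the uniqueness proofs for pressureless gas in \cite{HW,DMN}. For the moment we let the fluid velocity $u$ and the particle velocity $h_t$ be unrelated.

\begin{lem}\label{lem:lines}
Let $u$ be bounded, and compactly supported in $x$ on bounded time intervals. Let $h(t,m)$ be nondecreasing in $m$ and Lipschitz in $t$, with $h(0,\cdot)$ the quantile function of $\rho_0$. Assume that
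\begin{equation}\label{mom}
\bigl(u+h_\#(h_t\,dm)\bigr)_t+\bigl(u^2/2+h_\#(h_t^2\,dm)\bigr)_x=0
\end{equation}
weakly, with initial value $u_0\mu_0$. Set $\rho=h_\#dm$ and
$$
M(t,x)=\rho(t)((-\infty,x]),\qquad U(t,x)=\int_{-\infty}^xu\,dx'+\int_{\{h\le x\}}h_t\,dm .
$$
Then the following holds for a.e.\ $t>0$.

(i) For all $x$ and $\xi$, with $z=(x-y_0(\xi))/t$,
\begin{equation}\label{lines}
U(t,x\pm)\le F(t,x,\xi)+z\bigl(M(t,x\pm)-m_0(\xi)\bigr).
\end{equation}

(ii) Suppose that $M$ is the function attached to a motion $X$, and that
\begin{equation}\label{equal}
U(t,x)=F(t,x,\Xi(t,x))\qquad\text{for a.e.\ }x.
\end{equation}
Then the density $v$ of $U_x$ with respect to $\mu(t)$ satisfies
$$
Y(t,x-)\le x-tv(x)\le Y(t,x+)\qquad\text{for $\mu(t)$-a.e.\ }x.
$$
\end{lem}

\begin{proof}
(i) For every $z\in\R$, equation \eqref{mom} and $M_t=-h_\#(h_t\,dm)$ give
$$
(\partial_t+z\partial_x)(U-zM)=\frac{z^2}2-\frac{(u-z)^2}2-h_\#\bigl((h_t-z)^2dm\bigr)\le\frac{z^2}2 .
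$$
By Fubini's theorem, for a.e.\ $t$ and a.e.\ $(x,y)$,
$$
(U-zM)(t,x)\le(U_0-zM_0)(y)+\frac{tz^2}2,\qquad z=\frac{x-y}t .
$$
We may take one-sided limits in $x$ and in $y$ independently. When $y=y_0(\xi)$, the number $P_0(\xi)-zm_0(\xi)$ is a convex combination of $(U_0-zM_0)(y\pm)$. This proves \eqref{lines}.

(ii) Let $x<x'$ both satisfy \eqref{equal}. Use \eqref{lines} at $x'$ with $\xi=\Xi(t,x)$, and at $x$ with $\xi=\Xi(t,x')$. This gives
$$
\frac{x-Y(t,x')}t\,\mu\bigl((x,x']\bigr)\le U(t,x')-U(t,x)\le\frac{x'-Y(t,x)}t\,\mu\bigl((x,x']\bigr).
$$
The claim follows from the Besicovitch differentiation theorem.
\end{proof}

\begin{theo}\label{th:equiv}
If $X$ is a variational solution, then the formulas
\begin{equation}\label{corr}
\rho(t)=X(t)_\#\bigl((1-\theta)d\xi\bigr),\qquad u=\frac{x-Y}t\ \ dx\text{-a.e.},\qquad u(t,X)=X_t\ \ (1-\theta)d\xi\text{-a.e.}
\end{equation}
are consistent and define an entropy solution. Every entropy solution is of this form.
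\end{theo}

\begin{proof}
\underline{Step 1: variational solutions are weak solutions.}
Let $u=(x-Y)/t$ and $h(t,m_0(\xi))=X(t,\xi)$, the latter for $(1-\theta)d\xi$-a.e.\ $\xi$. The mass equation holds with velocity $h_t$. We prove \eqref{mom}.

Let $g$ be smooth and nondecreasing. By \eqref{parts}, the function $s\mapsto\int b(t,\xi)g(X(s,\xi))\,d\xi$ is nonnegative. It vanishes at $s=t$, since $d(g\circ X)\ll dX$. For a.e.\ $t$ it is differentiable at $s=t$. Hence
\begin{equation}\label{two}
\int b\,g(X)\,d\xi=0,\qquad \int b\,g'(X)X_t\,d\xi=0 .
\end{equation}
By linearity, \eqref{two} holds for all smooth $g$. The first identity, \eqref{F1} and an integration by parts give
$$
\int gu\,dx+\int(1-\theta)g(X)X_t\,d\xi=\int v_0\,g(X)\,d\xi-\frac1t\int\theta\int_{y_0}^X(x-y_0)g'(x)\,dx\,d\xi .
$$
The right-hand side is Lipschitz in $t$ and tends to $\int gu_0\,d\mu_0$ as $t\to0$. Its derivative is
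$$
\int(v_0-\theta Z)g'(X)X_t\,d\xi+\frac1{t^2}\int\theta\int_{y_0}^X(x-y_0)g'(x)\,dx\,d\xi .
$$
By the second identity in \eqref{two} and by \eqref{F2}, this equals
$$
\int(1-\theta)g'(X)X_t^2\,d\xi+\int g'\,\frac{u^2}2\,dx .
$$
So \eqref{mom} holds.

\smallskip
\underline{Step 2: they are entropy solutions.}
By \eqref{F3}, $U(t,x)=F(t,x,\Xi)-q(t,\Xi)$. The last term vanishes for a.e.\ $x$ by \eqref{compl}, so Lemma \ref{lem:lines}(ii) applies. It shows that $v=u$ Lebesgue-a.e., and therefore $v\rho=h_\#(h_t\,dm)$. Thus the single function $v$ is the velocity of both phases. It satisfies conditions (i) and (ii) of Definition \ref{def:E}.

To check (iii), let $A$ be the label interval of an atom. Let $\hat X$ equal the mean of $X$ over $A$ on $A$, and equal $X$ elsewhere. Then $\hat X$ is nondecreasing. On $A$ we have $\theta=0$ and $v_0$ is constant, so \eqref{parts} gives
$$
0\le\int b\,(\hat X-X)\,d\xi=-\frac12\frac d{dt}\int_A(X-\hat X)^2\,d\xi .
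$$
Hence $X=\hat X$ a.e.\ at all times.

\smallskip
\underline{Step 3: backward characteristics of an entropy solution.}
Now let $(\rho,u)$ be an entropy solution. Choose the representative of $u$ given by Definition \ref{def:E}(ii), and let $\Phi$ be its flow from Theorem \ref{th:Fil}. Since $h_t=u(t,h)$ a.e.,
\begin{equation}\label{stick}
h(t,m)=\Phi_{s,t}(h(s,m)),\qquad 0<s\le t,
\end{equation}
for a.e.\ $m$, and then for every $m$ by left continuity.

Fix $t$. For all but countably many $x$, the set $\Phi_{s,t}^{-1}(x)$ is a single point $\gamma_x(s)$ for every $s\in(0,t]$. The curve $\gamma_x$ is a trajectory, and it extends continuously to $s=0$. The Lipschitz map $\Phi_{s,t}$ sends null sets to null sets. Therefore $\gamma_x'(s)=u(s,\gamma_x(s))$ for a.e.\ $(s,x)$.

By \eqref{stick}, $M(s,\gamma_x(s))=M(t,x)$. Put $Y(t,x)=\gamma_x(0)$. Letting $s\to0$ and using Definition \ref{def:E}(iii), we get
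\begin{equation}\label{edge}
M(t,x)\in\{M_0(Y-),M_0(Y)\}.
\end{equation}
Hence $\Xi=Y+M$ satisfies $y_0(\Xi)=Y$ and $m_0(\Xi)=M$. The function $\Xi$ is nondecreasing in $x$ and constant along the curves $\gamma_x$, whose speeds are bounded. So its inverse $X(t,\xi)=\inf\{x:\Xi(t,x)\ge\xi\}$ is a localized motion. The functions attached to $X$ are $\Xi$, $Y$ and $M$. In particular, $X(t,\xi)=h(t,m_0(\xi))$ for $(1-\theta)d\xi$-a.e.\ $\xi$.

\smallskip
\underline{Step 4: proof of \eqref{equal}.}
We only use times at which $u\mu$ agrees with its weakly continuous representative. Let $s<t$ be two such times. Let $\chi$ be smooth, with $\chi'$ compactly supported and $\chi=0$ near $+\infty$. The function $\psi(r,x)=\chi(\Phi_{r,t}(x))$ is Lipschitz on $[s,t]\times\R$. It satisfies $\psi_r+u\psi_x=0$ a.e., as one sees by passing to the limit from the mollified flows. By \eqref{stick}, $\psi(r,h(r,m))$ is independent of $r$.

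Test \eqref{mom} with mollifications $\psi^n$ of $\psi$. The particle term is
$$
\iint h_r\,\frac d{dr}\psi^n(r,h(r,m))\,dm\,dr .
$$
It tends to zero, because the second factor is bounded and tends weakly to zero. We obtain
$$
\int\chi\,u\,d\mu(t)-\int\psi(s,\cdot)\,u\,d\mu(s)=-\int_s^t\!\!\int\psi_x\,\frac{u^2}2\,dx\,dr .
$$
Integrate by parts on the left, and change variables by $\Phi_{s,t}$ and $\Phi_{r,t}$. As $\chi'$ is arbitrary, for a.e.\ $x$,
\begin{equation}\label{action}
U(t,x)=U(s,\gamma_x(s))+\frac12\int_s^t\gamma_x'(r)^2\,dr\ge U(s,\gamma_x(s))+\frac{(x-\gamma_x(s))^2}{2(t-s)} .
\end{equation}

Let $s\to0$ along a sequence. If $y$ is not an atom of $\rho_0$, then $U(s,y)\to U_0(y)$ and $M(s,y)\to M_0(y)$. Moreover,
$$
|U(s,\gamma_x(s))-U(s,y)|\le\|u\|_\infty\bigl(|\gamma_x(s)-y|+|M(t,x)-M(s,y)|\bigr).
$$
By \eqref{edge}, we can let $y$ tend to $Y(t,x)$ from one side so that $M_0(y)\to M(t,x)$ and $U_0(y)\to P_0(\Xi(t,x))$. Therefore $U(s,\gamma_x(s))\to P_0(\Xi(t,x))$, and \eqref{action} gives $U\ge F(t,x,\Xi)$. The opposite inequality is \eqref{lines}.

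\smallskip
\underline{Step 5: $X$ is a variational solution.}
By Lemma \ref{lem:lines}(ii), $u=(x-Y)/t$ a.e., so \eqref{corr} holds. For $X(t,\xi-)\le x\le X(t,\xi+)$, identity \eqref{F3} gives
$$
q(t,\xi)=F(t,x,\xi)-P,\qquad P=\int_{-\infty}^xu\,dx'+\int_0^{m_0(\xi)}h_t\,dm .
$$
We have $M(t,x-)\le m_0(\xi)\le M(t,x)$, and $h_t$ is a.e.\ constant on $\{h=x\}$. So $P-zm_0(\xi)$ is a convex combination of $(U-zM)(t,x\pm)$, and \eqref{lines} gives $q\ge0$. Finally, \eqref{equal} says that $q(t,\Xi(t,x))=0$ for a.e.\ $x$, that is, $\int q\,dX=0$.
\end{proof}

\begin{rem}\label{rem:uniq}
Theorems \ref{th:uniq} and \ref{th:equiv} show that entropy solutions are unique. By \eqref{F4}, estimate \eqref{contr} reads
$$
\|M(t)-\bar M(t)\|_{L^1}+\int_0^t\|u(s)-\bar u(s)\|_{L^1}\,ds\le t\,\|u_0-\bar u_0\|_{L^1(\mu_0)} .
$$
By \eqref{stick}, particles that have met never separate.
\end{rem}

\section{Examples}\label{s4}

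\subsection{Finitely many particles}\label{ss:finite}
For a discrete datum and $0\le j\le N$, define
\begin{gather*}
U_0^j(y)=\int_{-\infty}^yu_0\,dx+\sum_{i\le j}m_iu_0(a_i),\\
S_j(t,x)=\min_{a_j\le y\le a_{j+1}}\Bigl\{U_0^j(y)+\frac{(x-y)^2}{2t}\Bigr\}.
\end{gather*}
By \eqref{lines} and \eqref{equal}, $U=S_j$ between the $j$-th and the $(j+1)$-st particle. So $u=\partial_xS_j$ there. For $N=0$ this is the Hopf--Lax formula.

The jump of $U$ across a cluster of particles is its momentum. Hence, for a.e.\ $t$, a maximal cluster made of the particles $i,\dots,j$ and located at $h$ satisfies
\begin{equation}\label{ODE}
(m_i+\dots+m_j)\,h'=S_j(t,h)-S_{i-1}(t,h).
\end{equation}
The $S_j$ are continuous, so collisions conserve momentum. They are perfectly inelastic by Remark \ref{rem:uniq}. Between collisions, Definition \ref{def:E} gives, with $u^{l},u^{r}$ the traces of $u$ on the cluster,
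$$
(m_i+\dots+m_j)\,h''=\tfrac12(u^l-h')^2-\tfrac12(u^r-h')^2,\qquad u^r\le h'\le u^l .
$$

\subsection{Collisions in finite time}
Let $\rho_0$ be any finite measure on $[-1,1]$, and let $u_0(x)=-x$ on $[-1,1]$, $u_0=0$ elsewhere. For $t\le1$ the function $X=y_0+tv_0$ is nondecreasing and has $b=0$. It is therefore the variational solution up to that time. All particles meet at the origin at $t=1$. By Theorem \ref{th:VZ}, no two of them ever meet when the datum is discrete and $\eps>0$.

\section{Estimates for the viscous system}\label{s5}

In this section the datum is discrete, $0<\eps\le1$, $T\ge1$, and $(u,h_1,\dots,h_N)$ solves \eqref{VZ}. We let $\rho=\sum m_i\delta_{h_i}$ and denote its quantile function by $h$.

\subsection{A Kato inequality}
\begin{lem}\label{lem:Kato}
Let $k$ be a constant or one of the functions $k_y(t,x)=(x-y)/t$, and let $\omega=u-k$. Then, in the sense of distributions for $t>0$,
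\begin{equation}\label{Kato}
(\omega^+\mu)_t+\Bigl(\omega^+\frac{u+k}2+\omega^+u\rho\Bigr)_x+k_x\,\omega^+\rho\le\eps(\omega^+)_{xx}.
\end{equation}
\end{lem}

\begin{proof}
We have $k_t+kk_x=0$ and $k_{xx}=0$. Hence
$$
\omega_t+(k+\omega)\omega_x+k_x\omega=\eps\omega_{xx}\quad\text{in the fluid},\qquad
m_i\frac d{dt}\omega(t,h_i)+m_ik_x\omega=\eps[\omega_x].
$$
Multiply both equations by $\beta'(\omega)$, with $\beta$ smooth and convex. The function $\omega$ is continuous, so the singular part of $\beta(\omega)_{xx}$ is $\sum_i\beta'(\omega)[\omega_x]\delta_{h_i}$. Therefore
$$
(\beta\mu)_t+\Bigl(k\beta+\int_0^\omega s\beta'(s)\,ds+u\beta\rho\Bigr)_x+k_x(\omega\beta'-\beta)+k_x\omega\beta'\rho\le\eps\beta_{xx},
$$
where $\beta$ and $\beta'$ are evaluated at $\omega$. Now let $\beta(s)\to s^+$ and $s\beta'(s)\to s^+$ uniformly.
\end{proof}

Take $k=1$ and use the symmetry $(x,u)\mapsto(-x,-u)$. This gives $|u|\le1$. In particular the particles stay in $[-R-t,R+t]$. On $\{x>R+2t\}$, the function $e^{-(x-R-2t)/\eps}$ is a supersolution of $\partial_t+u\partial_x-\eps\partial_{xx}$. The maximum principle and symmetry give
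\begin{equation}\label{tail}
|u(t,x)|\le e^{-(|x|-R-2t)/\eps}\qquad\text{for }|x|\ge R+2t .
\end{equation}
The total momentum $\int u\,d\mu$ is conserved, and $U(t,x)=\int_{(-\infty,x]}u\,d\mu$ satisfies
\begin{equation}\label{Ueq}
U_x=u,\qquad U_t=\eps u_x-u^2/2\qquad\text{in the fluid}.
\end{equation}

\subsection{The approximate variational inequality}
Put
$$
\tau=\tfrac18\min\{\eps,d\},\qquad \Lambda=1+\log\frac1\eps+\log\frac1d,\qquad L=R+3T+1 .
$$
We attach a motion to the viscous solution. For $t\le\tau$ let $X(t,\xi)=\Theta_t(y_0(\xi))$. Here $\Theta_t$ is the identity outside $[-R-1,R+1]$, maps $a_i$ to $h_i(t)$, and is affine between these points. Its slopes lie in $[3/4,5/4]$. For $t\ge\tau$ we solve $X_t=u(t,X)$.

By Theorem \ref{th:VZ}, $u_x\in L^1(\tau,T;L^\infty)$. So $X$ is well defined and locally Lipschitz. It follows the particles on their labels, and $|X_t|\le1$, $|Z|\le1$. On fluid labels, the Jacobian $J=X_\xi$ is positive and
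\begin{equation}\label{Jac}
(\log J)_t=u_x(t,X)\qquad\text{for }t\ge\tau .
\end{equation}
Define
\begin{gather*}
P(t,\xi)=\int_{-\infty}^{X(t,\xi)}u\,dx+\int_0^{m_0(\xi)}h_t\,dm,\\
q(t,\xi)=F(t,X(t,\xi),\xi)-P(t,\xi),\qquad w(t,x)=u(t,x)-\frac{x-Y(t,x)}t .
\end{gather*}
With $k=k_{y_0(\xi)}$, define also
\begin{multline*}
E(t,\xi)=\int_{X(t,\xi)}^\infty(u-k)^+dx+\int_{-\infty}^{X(t,\xi)}(u-k)^-dx\\
+\int_{m_0(\xi)}^{\bar m}(h_t-k(t,h))^+dm+\int_0^{m_0(\xi)}(h_t-k(t,h))^-dm ,
\end{multline*}
where $s^-=\max\{-s,0\}$.

\begin{lem}\label{lem:layer}
There is an absolute constant $C$ such that $|q(\tau,\xi)|+E(\tau,\xi)\le C\eps$ for all $\xi$.
\end{lem}

\begin{proof}
Let $y\in[a_j,a_{j+1}]$. Since $d\ge8\tau$, the interval $(a_j+\tau,a_{j+1}-\tau)$ contains an interval of length $\tau$ at distance at most $2\tau$ from $y$. No particle enters it before time $\tau$. Take a smooth $\chi\ge0$ supported there, with $\int\chi=1$ and $\|\chi'\|_{L^1}\le C/\tau$. By \eqref{Ueq},
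$$
\Bigl|\frac d{dt}\int\chi U\,dx\Bigr|\le\frac12+\frac{C\eps}\tau .
$$
Also, $U$ is $1$-Lipschitz in $x$ between particles. Hence $|P(t,\xi)-P_0(\xi)|\le C\eps$ for $t\le\tau$, on fluid labels and at the ends of the particle intervals. On these intervals $P$ and $P_0$ are affine, so the bound holds for all $\xi$. It follows that $|q(\tau,\xi)|\le C\eps$ and
\begin{equation}\label{vel}
m_i|h_i'(t)-u_0(a_i)|\le C\eps\qquad\text{for }t\le\tau .
\end{equation}

Let $y=y_0(\xi)$. The fluid integrands in $E(\tau,\xi)$ vanish outside $[y-\tau,y+\tau]$ and are at most $2$ inside. A particle can contribute to $E(\tau,\xi)$ only if $|a_i-y|\le2\tau$, and there is at most one such particle. If $m>m_0(\xi)$ belongs to it, then $a_i\ge y$. Thus $k(\tau,h_i(\tau))$ is at least the mean of $h_i'$ over $(0,\tau)$, and \eqref{vel} bounds the integrand by $C\eps/m_i$. The case $m<m_0(\xi)$ is symmetric.
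\end{proof}

\begin{prop}\label{prop:approx}
There is $C_1=C_1(T)$ with the following property. Set $\lambda=C_1\eps\Lambda$ and assume $\lambda\le1$. Let $I$ be a bounded interval of labels. Then, for $\tau\le t\le T$:

(a) $b+q_\xi=r$, where $r=-w(t,X)X_\xi$;

(b) $q\ge E-\lambda\ge-\lambda$;

(c) $\int_Iq^+dX\le C\eps$;

(d) $|Z|\le\eps$ and $|q|\le C\eps$ wherever $|y_0|\ge L$;

(e) $\|r\|_{L^1(I)}=\int_{X(t,I)}|w|\,dx\le C\sqrt{\lambda/t}$.

\noindent The constant $C$ depends only on $T$ and on the length of $I$.
\end{prop}

\begin{proof}
(a) Differentiating the definition of $q$ gives
$$
q_\xi=v_0+Z(X_\xi-\theta)-u(t,X)X_\xi-(1-\theta)X_t=-b-\bigl(u(t,X)-Z\bigr)X_\xi .
$$
On fluid labels $u(t,X)-Z=w(t,X)$, and on particle labels $X_\xi=0$.

(b) Fix $\xi$, and let $y=y_0(\xi)$ and $k=k_y$. The function $k^-$ satisfies
$$
(k^-)_t-\bigl((k^-)^2/2\bigr)_x=0,\qquad (k^-)_{xx}=\delta_y/t .
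$$
The difference $(u-k)^+-k^-$ equals $u$ for $x<y-t$ and vanishes for $x>y+t$. Subtract the equation for $k^-$ from \eqref{Kato} and integrate in $x$, using \eqref{tail}. We find that
$$
K(t)=\int\bigl((u-k)^+-k^-\bigr)\,dx+\int(u-k)^+\,d\rho
$$
satisfies
$$
K'\le\frac\eps t-\frac1t\int(u-k)^+\,d\rho .
$$
On the other hand,
$$
\frac d{dt}\int_0^{m_0(\xi)}k(t,h)\,dm=\frac1t\int_0^{m_0(\xi)}\bigl(h_t-k(t,h)\bigr)\,dm\le\frac1t\int(u-k)^+\,d\rho .
$$
Write $s^+=s+s^-$ for $x<X$ and for $m<m_0(\xi)$. This gives
$$
K+\int_0^{m_0(\xi)}k(t,h)\,dm=E+P-\frac{(X-y)^2}{2t}=E-q+P_0(\xi).
$$
Therefore $(E-q)_t\le\eps/t$. By Lemma \ref{lem:layer}, $E-q\le C\eps+\eps\log(T/\tau)\le C_1\eps\Lambda$.

(c) On a fluid label $P=U(t,X)$, so $P_t=\eps u_x+u^2/2$ by \eqref{Ueq}. Also $F(t,X,\xi)$ has time derivative $Zu-Z^2/2$. With \eqref{Jac} we get
$$
q_t=-\eps u_x-\tfrac12(u-Z)^2\le-\eps(\log J)_t .
$$
Hence $q(t)\le C\eps+\eps\log(J(\tau)/J(t))$. Since $s\log(1/s)\le1$, it follows that $J(t)\,q^+(t)\le C\eps J(t)+\eps J(\tau)$. Integrate over the fluid labels in $I$, and use $|X-y_0|\le T$.

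(d) These labels do not move before time $\tau$, and they stay in $\{|x|\ge R+2T+1\}$. There $|u|\le\eps$ by \eqref{tail}, so $|Z|\le\eps$. By conservation of momentum, $|P-P_0|$ is at most the integral of $|u|$ over this set. By \eqref{tail}, that integral is at most $2\eps$.

(e) Let $\eta=\sqrt{\lambda t}\le T$. For $x<x'<x+\eta$,
$$
w^+(t,x')\le\bigl(u-k_{Y(t,x)}\bigr)^+(t,x')+\frac{Y(t,x+\eta)-Y(t,x)}t .
$$
Integrate in $x'$, and then in $x$ over the $\eta$-neighbourhood $N_\eta$ of $X(t,I)$. Since $Y$ is monotone and $|Y-x|\le T$, we obtain
$$
\eta\int_{X(t,I)}w^+\,dx\le\int_{N_\eta}E(t,\Xi(t,x))\,dx+\frac{C\eta^2}t .
$$
By (b), and by (c) on a larger interval, the integral on the right is at most $C\lambda$. Thus $\int_{X(t,I)}w^+dx\le C\sqrt{\lambda/t}$. The bound for $w^-$ follows in the same way from $x-\eta<x'<x$.
\end{proof}

\section{Existence and convergence results}\label{s6}

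\subsection{Many particles and small viscosity}
\begin{theo}\label{th:exist}
Every initial datum $(\rho_0,u_0)$ has exactly one entropy solution $(\rho,u)$.

Moreover, let $(\rho_0^n,u_0^n)$ be discrete data with a common $R$ and bounded total mass. Assume that $y_0^n\to y_0$ and $P_0^n\to P_0$ locally uniformly, and that
$$
\eps_n\to0,\qquad \eps_n\log(1/d_n)\to0 .
$$
Then the corresponding solutions of \eqref{VZ} satisfy $u^n\to u$ in $L^1((0,T)\times\R)$ for every $T$, and $\rho^n(t)\rightharpoonup\rho(t)$ for every $t$.
\end{theo}

\begin{proof}
Uniqueness was noted in Remark \ref{rem:uniq}. Every datum admits approximations as in the statement. To see this, keep the fluid datum and place $n$ particles of mass $\bar m/n$ at the points $h(0,i\bar m/n)+i/n^2$. Give the $i$-th particle the mean of $u_0(h(0,m))$ over $(i-1)\bar m/n<m<i\bar m/n$ as its velocity, and take $\eps_n=1/n$. If $\bar m=0$, no particles are needed. It thus suffices to prove that any sequence as in the statement has a subsequence converging to an entropy solution.

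Let $X^n$ be the motions of Section \ref{s5}. They are monotone in $\xi$ and $1$-Lipschitz in $t$. Along a subsequence they converge, in $L^1_{\rm loc}(\R)$ and locally uniformly in $t$, to a motion $X$ with $|X_t|\le1$. By Proposition \ref{prop:approx}(d),
\begin{equation}\label{loc}
X=y_0\qquad\text{for }t\le T,\ |y_0|>L .
\end{equation}
We have $\theta^n\rightharpoonup\theta$ and $v_0^n\rightharpoonup v_0$ weakly-$\star$. Also
\begin{align*}
b^n&=\bigl((1-\theta^n)X^n\bigr)_t+\theta^nZ^n-v_0^n,\\
b^nX^n&=\tfrac12\bigl((1-\theta^n)(X^n)^2\bigr)_t+(\theta^nZ^n-v_0^n)X^n .
\end{align*}
It follows that $b^n\rightharpoonup b$ and $b^nX^n\rightharpoonup bX$ weakly-$\star$ on bounded sets.

Fix $T\ge1$ and an interval $I=[\alpha,\beta]$ containing $\{|y_0|\le L\}$ and all the sets $\{|y_0^n|\le L\}$. Put $Q^n=-\int_\alpha^\xi b^n$. Note that $\lambda_n\to0$. By Proposition \ref{prop:approx}(a), (d) and (e), $|Q^n-q^n|\le C\sqrt{\lambda_n/t}$ on $I$ for $\tau_n\le t\le T$. Hence, by (b), (c) and (d),
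\begin{gather*}
Q^n\ge-C\sqrt{\lambda_n/t},\qquad |Q^n(t,\beta)|\le C\sqrt{\lambda_n/t},\\
\int_Ib^nX^n\,d\xi=-Q^n(t,\beta)X^n(t,\beta)+\int_IQ^n\,dX^n\le C\sqrt{\lambda_n/t}.
\end{gather*}
By \eqref{loc}, $b=0$ outside $I$. In the limit, $q=-\int_{-\infty}^\xi b$ is therefore nonnegative, it vanishes outside $I$, and $\int q\,dX=\int bX\,d\xi\le0$. So $X$ is a variational solution. By Theorem \ref{th:equiv} it defines an entropy solution $(\rho,u)$.

For every $t$ we have $\Xi^n\to\Xi$, and hence $Y^n\to Y$ and $M^n\to M$, a.e.\ in $x$. This gives $\rho^n(t)\rightharpoonup\rho(t)$. Finally, $u^n=w^n+(x-Y^n)/t$ converges to $u$ in $L^1((0,T)\times\R)$, by Proposition \ref{prop:approx}(e), \eqref{tail} and the bound $|u^n|\le1$.
\end{proof}

\subsection{The rate of convergence}
\begin{theo}\label{th:rate}
Let $(\rho_0,u_0)$ be a discrete datum, $0<\eps\le1$ and $T\ge1$. Let $(u^\eps,h_i^\eps)$ solve \eqref{VZ}, and let $(\sum_i m_i\delta_{h_i},u)$ be the entropy solution of \eqref{S}. Then \eqref{rate} holds, with $C$ depending only on $R$, $T$ and an upper bound for $\bar m$.
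\end{theo}

\begin{proof}
Let $X$ be the viscous motion and $\bar X$ the variational solution. Apply the proof of Theorem \ref{th:exist} to the constant sequence of data. It shows that $|\bar X_t|\le1$, that $\bar X$ satisfies \eqref{loc}, and that $u=0$ for $|x|>R+2t$. The left-hand side of \eqref{rate} is therefore bounded by a constant, and we may assume $\lambda\le1$.

Take $I=\{|y_0|\le L\}$, which has length $2L+\bar m$. The multiplier $\bar q$ vanishes at its ends. Put
$$
\Psi_\eta(s)=\int_0^s\varphi_\eta,\qquad \eta(t)=\sqrt{\lambda t},\qquad
H(t)=\int_I(1-\theta)\,\Psi_{\eta(t)}(X-\bar X)\,d\xi .
$$
The function $\Psi_\eta(s)$ is nonincreasing in $\eta$ and lies between $|s|-\eta$ and $|s|$. Also $s\varphi_\eta(s)\ge|s|-\eta$. Lemma \ref{lem:comp} and Proposition \ref{prop:approx} give, for a.e.\ $t\in(\tau,T)$,
$$
H'(t)+\int_I\theta\,|Z-\bar Z|\,d\xi\le C\Bigl(\sqrt{\frac\lambda t}+\eps+\frac\lambda\eta+\frac\eta t\Bigr)\le C\sqrt{\frac\lambda t}.
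$$
For $t\le\tau$ we use $|Z-\bar Z|\le2$. Integrating in time, we obtain
$$
\sup_{t\le T}\int_I(1-\theta)|X-\bar X|\,d\xi+\int_0^T\!\!\int_I\theta\,|Z-\bar Z|\,d\xi\,dt\le C\sqrt\lambda .
$$
The first term is $\sup_t\sum_im_i|h_i^\eps-h_i|$.

For $|x|\le L-T$, only labels in $I$ contribute to \eqref{F4}. Thus
$$
\int_{|x|\le L-T}|u^\eps-u|\,dx\le\int_{X(t,I)}|w|\,dx+\int_I\theta\,|Z-\bar Z|\,d\xi .
$$
For $t\ge\tau$ we bound the first term by Proposition \ref{prop:approx}(e), and for $t\le\tau$ by a constant. For $|x|>L-T$ we have $u=0$, and \eqref{tail} bounds the integral of $|u^\eps|$ by $2\eps$. Integration in time completes the proof.
\end{proof}

\subsection{The role of the initial distance}
Two viscous particles that start extremely close together cannot be pulled apart in bounded time. This is the mechanism behind Maury's gluey particle model \cite{Ma}. It shows that some restriction on $d$ is needed in the two theorems above.

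\begin{prop}
Let the fluid be initially at rest. Let two particles of mass $1$ start at $\pm d/2$ with velocities $\pm1$, where $d\le1$. Then
$$
h_2^\eps(t)-h_1^\eps(t)\le d\,e^{(4+2t)/\eps},\qquad\text{whereas}\qquad h_2(t)-h_1(t)\ge t\quad\text{for }t\le1 .
$$
Hence the left-hand side of \eqref{rate} does not tend to zero if $\eps\to0$ and $\eps\log(1/d)\to\infty$.
\end{prop}

\begin{proof}
Lemma \ref{lem:Kato} with $k=0$, together with symmetry, gives $|U|\le\int|u^\eps|\,d\mu\le2$. Let $g=h_2^\eps-h_1^\eps$, and let $a(t)$ be the mean of $U(t,\cdot)$ between the particles. On that interval $U$ is $1$-Lipschitz. So \eqref{Ueq} gives $|a'-\eps g'/g|\le3/2$, and $\eps\log(g(t)/d)\le4+2t$.

For the entropy solution we use \eqref{ODE}. We have $S_2\ge0$. Choosing $y=d/2$ and using $|h_2-d/2|\le t$, we also have $S_1(t,h_2)\le-1+t/2$. So $h_2'\ge1/2$ for $t\le1$, as long as the particles are apart. By symmetry $h_1'\le-1/2$, and the claim follows.
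\end{proof}

\end{document}
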